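\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\prob{\mathbb{P}}
\def\expe{\mathbb{E}}
\def\mbf{\mathbf}
\def\mc{\mathcal}
\def\Rfb{R_{\mathrm{fb}}}
\def\nfb{n_{\mathrm{fb}}}
\def\Bfb{B_{\mathrm{fb}}}
\def\capmax{C_{\max}}
\def\Wz{W_{\mathbf{z}}}

\title{Zero-rate feedback achieves the empirical mutual information: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coding with limited feedback over a channel with an individual state sequence is revisited. Eswaran, Sarwate, Sahai, and Gastpar showed that common randomness and feedback of vanishing rate suffice to approach the mutual information of the state-averaged channel for any fixed input distribution. A short, self-contained proof of their theorem is given. The decoder compares finitely many additive scores with a threshold, and a relabeling of the codebook removes the feedback from the analysis. The only probability estimates needed are one application of Markov's inequality and one of Chebyshev's.
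\end{abstract}

\section{Introduction}

A communication link often changes over time in ways for which no statistical description is available. One way to model this is to let the channel depend on a state sequence that is fixed in advance, arbitrary, and unknown to both terminals. Some sequences may make the channel useless, so no positive rate can be promised beforehand. With \textit{feedback} and \textit{common randomness}, however, the rate can follow the sequence that actually occurs. One then asks which rates can be reached and how little feedback will do.

Shayevitz and Feder \cite{SF} treated modulo-additive channels with full output feedback and attained the capacity of the state-averaged channel, which they called the empirical capacity. Eswaran, Sarwate, Sahai, and Gastpar \cite{ESSG} treated general finite alphabets. They proved that, for a fixed input distribution $P$, feedback of vanishing rate suffices to approach the mutual information $I(P,\Wz)$ of the state-averaged channel $\Wz$. Their decoder estimates the channel from randomly placed training symbols. The analysis uses sampling bounds, continuity and convexity of mutual information, an error exponent for arbitrarily varying channels, and an expurgation that produces nested constant-composition codes.

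The simplest earlier derivations known to us are due to Lomnitz and Feder, who removed the training. In \cite{LF11} they use repeated rateless coding with an i.i.d.\ codebook and a threshold decoder to attain $\hat{I}(\mbf{x};\mbf{y})$, the mutual information of the joint type of the input and output, with no channel model at all. The proof needs a bound from the method of types, control of the last symbols of each round, and a ``likely convexity'' lemma, because $\hat{I}$ is not convex in the joint type. In \cite{LF12} they prove a general theorem on decoding metrics and reach $\hat{I}$ by comparing the best model in a class with a weighted mixture. In either case the theorem of \cite{ESSG} follows after a further step, which relates $\hat{I}(\mbf{x};\mbf{y})$ to $I(P,\Wz)$; see \cite[Sec.~VII.B]{LF11}. By adding a prediction algorithm for the input distribution, they also attain $\max_P I(P,\Wz)$ \cite{LF13}.

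This paper gives a direct proof of the theorem of \cite{ESSG}. We keep the protocol of Lomnitz and Feder, and we take from \cite{LF12} the idea of adding up a decoding metric over the rounds. Two choices shorten the analysis. First, the decoder uses a finite set of bounded \textit{additive} metrics that does not grow with the blocklength. The expectation of such a metric is linear in the channel, so $\Wz$ appears at once and no mutual information is ever estimated. Second, we relabel the codebook at each time so that the transmitted codeword has index zero. The relabeled symbols and the outputs then have exactly the law they would have in a random block code without feedback. No joint types, mixtures, stopping-time arguments, or continuity or convexity properties of mutual information are needed. Table~\ref{tab:relwork} compares the proofs.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|c|c}
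 & statistic that ends a round & combining the rounds & reaching $I(P,\Wz)$ \\
\hline
Eswaran et al.\ \cite{ESSG} & estimate from training & convexity & sampling bounds, continuity \\
Lomnitz and Feder \cite{LF11} & $\hat{I}$ over the round & likely convexity & convergence of $\hat{I}$ \\
Lomnitz and Feder \cite{LF12} & mixture over a model class & adding the metric & mixture bound, convergence of $\hat{I}$ \\
This paper & finitely many sums & adding the metric & Chebyshev's inequality
\end{tabular}
\end{center}
\caption{Ingredients of four proofs of the theorem \label{tab:relwork}}
\end{table}

The individual tools are classical. Threshold decoding goes back to Shannon \cite{Shannon}. It is combined with stop feedback in \cite{PPV,Blits}, and its analysis by Markov's inequality is the subject of \cite{LFsimple}. Blackwell, Breiman, and Thomasian approximated a class of channels by a finite one \cite{BBT59} and used averaged channels to analyze random codes under arbitrary states \cite{BBT60}. Abbe and Zheng \cite{AZ} studied decoders built from finitely many additive metrics. Lemma~\ref{lemma:metric} below is a rounded form of the variational formula for mutual information \cite{Blahut}. Lemma~\ref{lemma:relabel} applies the usual symmetry of a random code one symbol at a time.

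Section~\ref{sec:examples} illustrates the argument on two channels. Section~\ref{sec:algorithm} gives the model, the theorem, and the strategy, and Section~\ref{sec:analysis} contains the complete proof.

\section{Motivating Examples \label{sec:examples}}

The two channels used as examples in \cite{ESSG} also explain our choice of decoder. This section is informal and is not used in the proof.

\subsection{Binary modulo-additive channels}

Let $\mbf{y} = \mbf{x} \oplus \mbf{z}$, where a fraction $p \in (0,1)$ of the $N$ entries of $\mbf{z}$ are ones, and let $P$ be uniform. For a guess $a$ of $p$, give a codeword the score $\log(2(1-a))$ at each position where it agrees with $\mbf{y}$ and $\log(2a)$ elsewhere. When $a=p$, the transmitted symbols collect exactly $N(1-h(p))$ in total, where $h$ is the binary entropy function. The arrangement of the flips does not matter.

Now send $k$ bits per round, and end a round once some codeword scores slightly more than $k$ under some guess. A wrong codeword is unlikely to do so. If $p$ is among the guesses, then no round can contain much more than $k$ of the total $N(1-h(p))$. So there must be at least about $N(1-h(p))/k$ rounds, which gives the rate $1-h(p)$. The guess $p$ need not describe the noise in any single round.

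\subsection{Z-channels with unknown crossover}

Let $y_i$ be the logical OR of $x_i$ and $z_i$. The natural score is again the log-likelihood ratio of the averaged channel. Here it equals $-\infty$ at $(x,y)=(1,0)$, and at $(0,1)$ it is unbounded as the fraction of ones in $\mbf{z}$ tends to zero. We therefore shrink each likelihood ratio slightly and round it \textit{up} to a positive multiple of $1/n$. This makes the scores bounded and also leaves only finitely many guesses.

\section{The channel model and coding strategy \label{sec:algorithm}}

\subsection{Notation}

Logarithms are to base $2$. We write $[N]=\{1,\ldots,N\}$ and $\mbf{x}^j=(x_1,\ldots,x_j)$. The symbol $\oplus$ denotes bitwise addition modulo $2$, and $0$ also denotes the all-zero string.

\subsection{Channel model and coding}

We use the model of \cite{ESSG}. The input and output alphabets $\mc{X}$ and $\mc{Y}$ are finite, and $\{W(y|x,z) : z \in \mc{Z}\}$ is a family of channels. The terminals share a random variable $G$ that is uniform on $[0,1]$. A state sequence $\mbf{z} \in \mc{Z}^N$ is fixed. Given $G$, the inputs up to time $i$, and the earlier outputs, the output $Y_i$ has law $W(\cdot|X_i,z_i)$.

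The message is $\mbf{m} \in \{0,1\}^L$, where $L=\lfloor N\capmax \rfloor$ and $\capmax=\log\min\{|\mc{X}|,|\mc{Y}|\}$. In an $(N,\nfb,\Bfb)$ \textit{coding strategy}, the decoder returns $\Bfb$ noiseless bits after every $\nfb$ channel uses, computed from $G$ and the outputs so far. The feedback rate is $\Rfb=\Bfb/\nfb$. The input $X_i$ is a function of $\mbf{m}$, $G$, and the feedback received before time $i$. At time $N$ the decoder announces a length $T \in \{0,\ldots,L\}$ and an estimate $\hat{\mbf{m}}^T$ of the first $T$ message bits.

We call a rate $R$ \textit{achievable with probability} $1-\varepsilon$ for $\mbf{z}$ if
\begin{align}
\prob\left( T/N \le R \ \text{ or } \ \hat{\mbf{m}}^T \ne \mbf{m}^T \right) \le \varepsilon
\qquad \text{for every } \mbf{m} \in \{0,1\}^L~, \label{eq:achievable}
\end{align}
where the probability is over $G$ and the channel. A low rate and a wrong bit each count as a failure, so (\ref{eq:achievable}) bounds both of the error probabilities defined in \cite{ESSG}.

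\subsection{Mutual information definitions}

For an input distribution $P$ and a channel $V$, let
\begin{align}
\Lambda_V(x,y)=\frac{V(y|x)}{\sum_{x'}P(x')V(y|x')}~, \qquad
I(P,V)=\sum_{x,y}P(x)V(y|x)\log\Lambda_V(x,y)~.
\end{align}
We set $\Lambda_V=0$ when the denominator vanishes, and $0\log 0=0$. Thus $\sum_x P(x)\Lambda_V(x,y)\le 1$ for every $y$. The \textit{state-averaged channel} is
\begin{align}
\Wz(y|x)=\frac1N\sum_{i=1}^N W(y|x,z_i)~,
\end{align}
and, following \cite{ESSG}, we call $I(P,\Wz)$ the \textit{empirical mutual information}. It is at most $\capmax$.

\subsection{Main result}

\begin{theorem} \label{theorem:main}
Let an input distribution $P$ and numbers $\rho,\varepsilon,\lambda^\ast>0$ be given. For every sufficiently large $N$ there is an $(N,\nfb,1)$ coding strategy with $\Rfb<\lambda^\ast$ such that, for every family $\{W(y|x,z) : z\in\mc{Z}\}$ of channels from $\mc{X}$ to $\mc{Y}$ and every $\mbf{z}\in\mc{Z}^N$, the rate
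\begin{align}
R = I(P,\Wz)-\rho
\end{align}
is achievable with probability $1-\varepsilon$.
\end{theorem}

If $\mbf{z}$ has type $Q$, then $\Wz$ is the channel $W_Q=\sum_z Q(z)W(\cdot|\cdot,z)$. The statement therefore contains \cite[Theorem~1]{ESSG}. It does not require $\mc{Z}$ to be finite.

\subsection{Proposed coding strategy: Additive threshold decoding}

Inputs with $P(x)=0$ are never sent, so from now on $x$ ranges over the support of $P$. The strategy has three integer parameters: a packet size $k$, a chunk length $b=\nfb$, and a precision $n\ge2$.

\subsubsection{Metrics}

Let $\mc{F}$ be the set of all functions $f(x,y)$ with values in $\{\log(j/n) : j=1,2,\ldots\}$ such that
\begin{align}
\sum_x P(x)\,2^{f(x,y)}\le 1 \qquad \text{for every } y\in\mc{Y}~. \label{eq:fair}
\end{align}
This condition forces $j\le n/P(x)$, so $\mc{F}$ is finite. Let $c=\max_{f,x,y}|f(x,y)|$.

\subsubsection{Encoding}

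From $G$ the terminals generate a codebook of independent symbols $C_i(u)\sim P$, for $i\in[N]$ and $u\in\{0,1\}^k$. The message is extended by zeros and cut into $k$-bit packets $m_1,m_2,\ldots$. Time is divided into \textit{rounds}. Round $r$ starts at time $\ell_{r-1}+1$, where $\ell_0=0$, and throughout this round the encoder sends $X_i=C_i(m_r)$.

\subsubsection{Decoding and feedback}

At each time $t$ in round $r$ that is a multiple of $b$, the decoder looks for $u\in\{0,1\}^k$ and $f\in\mc{F}$ whose \textit{score} satisfies
\begin{align}
\sum_{i=\ell_{r-1}+1}^{t} f(C_i(u),Y_i)\ \ge\ k+b~. \label{eq:test}
\end{align}
If there are none, it feeds back $0$. Otherwise it takes the first such $u$ as $\hat{m}_r$ and feeds back $1$, and the round ends at $\ell_r=t$.

Let $J$ be the number of rounds that end in this way. The decoder announces $T=\min\{Jk,L\}$ and the first $T$ bits of $\hat{m}_1,\ldots,\hat{m}_J$. The remaining times form an unfinished, possibly empty, round $J+1$, and we put $\ell_{J+1}=N$.

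\section{Analysis \label{sec:analysis}}

Let $\delta=\rho/3$ and choose the parameters so that
\begin{align}
\log\frac{n}{n-1}\le\delta~, \qquad b=\lceil N^{1/3}\rceil~, \qquad k=b^2~, \label{eq:params}
\end{align}
with $n$ fixed. Then $\mc{F}$ and $c$ depend only on $P$, $\mc{Y}$, and $\rho$. Fix the channel family, the state sequence $\mbf{z}$, and the message $\mbf{m}$, and write $I=I(P,\Wz)$.

\subsection{Error events}

Let $U_i$ be the packet being sent at time $i$, and relabel the codebook by
\begin{align}
D_i(v)=C_i(U_i\oplus v)~, \qquad v\in\{0,1\}^k~.
\end{align}
In particular $D_i(0)=X_i$. A \textit{false alarm} $E_1$ occurs if
\begin{align}
\sum_{i=s+1}^{t} f(D_i(v),Y_i)\ge k+b \qquad \text{for some } v\ne0,\ f\in\mc{F},\ 0\le s<t\le N~. \label{eq:E1}
\end{align}
A \textit{low score} $E_2$ occurs if
\begin{align}
\sum_{i=1}^{N} f(X_i,Y_i)\le N(I-2\delta) \qquad \text{for every } f\in\mc{F}~. \label{eq:E2}
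\end{align}

\subsection{Preliminaries: Bounding the score of a round}

\begin{lemma}[Score of a round] \label{lemma:round}
For every $f\in\mc{F}$ and $r\in[J+1]$, the sum of $f(X_i,Y_i)$ over round $r$ is at most $k+(c+1)b$.
\end{lemma}

\begin{IEEEproof}
Assume the round is not empty, and let $t\ge\ell_{r-1}$ be the largest multiple of $b$ with $t<\ell_r$. The part of the sum up to time $t$ is either empty or failed the test (\ref{eq:test}) with $u=m_r$, so it is less than $k+b$. At most $b$ terms remain, and each is at most $c$.
\end{IEEEproof}

\subsection{Approximating the mutual information}

\begin{lemma}[A good metric] \label{lemma:metric}
For every channel $V$ there is an $f\in\mc{F}$ with $\sum_{x,y}P(x)V(y|x)f(x,y)\ge I(P,V)-\delta$.
\end{lemma}

\begin{IEEEproof}
Define $f$ by $2^{f}=\left(1+\lfloor (n-1)\Lambda_V\rfloor\right)/n$. Then
\begin{align*}
\frac{(n-1)\Lambda_V}{n}\ \le\ 2^{f}\ \le\ \frac{1+(n-1)\Lambda_V}{n}~.
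\end{align*}
Averaging the upper bound over $x\sim P$ gives (\ref{eq:fair}), so $f\in\mc{F}$. The lower bound gives $f\ge\log\Lambda_V-\delta$, and averaging this over $P(x)V(y|x)$ proves the claim.
\end{IEEEproof}

\subsection{Removing the feedback}

Write $C_i$ and $D_i$ for the vectors $(C_i(u))_u$ and $(D_i(v))_v$. After relabeling, the system has the same law as one that ignores the feedback and always sends codeword $0$.

\begin{lemma}[Relabeling] \label{lemma:relabel}
The pairs $(D_i,Y_i)$, $i\in[N]$, are independent, and
\begin{align}
\prob(D_i=d,\ Y_i=y)=W(y|d(0),z_i)\prod_{v}P(d(v))~. \label{eq:law}
\end{align}
\end{lemma}

\begin{IEEEproof}
Condition on $(C_j,Y_j)_{j<i}$. This fixes the feedback before time $i$, hence $U_1,\ldots,U_i$ and all earlier pairs $(D_j,Y_j)$. The vector $C_i$ has not yet been used, so its entries are still i.i.d.\ with law $P$. The same holds for $D_i$, which is now a fixed permutation of those entries. The output is then drawn from $W(\cdot|D_i(0),z_i)$. So the conditional law of $(D_i,Y_i)$ is (\ref{eq:law}), whatever the past.
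\end{IEEEproof}

\subsection{Proof of Theorem \ref{theorem:main}}

\begin{IEEEproof}
The feedback rate is $1/b$, which is below $\lambda^\ast$ for large $N$. We show that $E_1$ and $E_2$ are unlikely, and then that the strategy succeeds when neither occurs.

Fix $v\ne0$, $f$, $s$, and $t$. By Lemma~\ref{lemma:relabel}, the terms of the sum $S$ in (\ref{eq:E1}) are independent, and $D_i(v)\sim P$ is independent of $Y_i$. Hence $\expe[2^S]\le1$ by (\ref{eq:fair}), and Markov's inequality gives $\prob(S\ge k+b)\le2^{-k-b}$. There are at most $2^k|\mc{F}|N^2$ choices of $(v,f,s,t)$, so
\begin{align}
\prob(E_1)\le |\mc{F}|\,N^2\,2^{-b}~. \label{eq:PE1}
\end{align}

Next take the $f$ given by Lemma~\ref{lemma:metric} for $V=\Wz$. By Lemma~\ref{lemma:relabel}, the sum in (\ref{eq:E2}) has independent terms. Its variance is at most $Nc^2$, and its mean is
\begin{align*}
\sum_{i=1}^N\sum_{x,y}P(x)W(y|x,z_i)f(x,y)=N\sum_{x,y}P(x)\Wz(y|x)f(x,y)\ge N(I-\delta)~.
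\end{align*}
Chebyshev's inequality gives
\begin{align}
\prob(E_2)\le\frac{c^2}{N\delta^2}~. \label{eq:PE2}
\end{align}
By (\ref{eq:params}), the bounds (\ref{eq:PE1}) and (\ref{eq:PE2}) add up to at most $\varepsilon$ for large $N$.

Suppose now that neither event occurs. Every decoded packet is correct, since a round that ended with $\hat{m}_r\ne m_r$ would satisfy (\ref{eq:E1}) with $v=m_r\oplus\hat{m}_r$. Also, some $f$ violates (\ref{eq:E2}). Adding the bound of Lemma~\ref{lemma:round} for this $f$ over the $J+1$ rounds gives
\begin{align*}
N(I-2\delta)<(J+1)\,k\,(1+\eta)~, \qquad \text{where } \eta=(c+1)b/k~.
\end{align*}
Since $I\le\capmax$, it follows that
\begin{align}
\frac{Jk}{N}\ >\ \frac{I-2\delta}{1+\eta}-\frac{k}{N}\ \ge\ I-2\delta-\eta\,\capmax-\frac{k}{N}~. \label{eq:rate}
\end{align}
Both $\eta$ and $k/N$ tend to zero, so $Jk/N>I-\rho$ for large $N$. As $L/N>I-1/N$, we also have $T/N>I-\rho$ for large $N$.

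This proves (\ref{eq:achievable}) with $R=I-\rho$. None of the conditions on $N$ involved $W$, $\mbf{z}$, or $\mbf{m}$, so the theorem follows.
\end{IEEEproof}

\section{Discussion \label{sec:discussion}}

The proofs in \cite{ESSG} and \cite{LF11} show that each round attains its own mutual information and then combine these quantities. The proof above makes no claim about the rate of any one round. It follows a single metric, chosen for the whole block, and uses concentration only for the total. A round may last arbitrarily long, so no rule for abandoning noisy rounds is needed, and the unfinished round is handled like the others. We close with three remarks.

\begin{enumerate}
\item \emph{The amount of feedback.} The bounds (\ref{eq:PE1})--(\ref{eq:rate}) hold for all $k$ and $b$. Take $k=\lceil\alpha N\rceil$ and $b=\lceil\alpha^2N\rceil$ for a constant $\alpha>0$ with $\alpha\left((c+1)\capmax+1\right)<\delta$. The conclusion of Theorem~\ref{theorem:main} still holds, and the decoder now returns at most $1/\alpha^2$ bits in the entire block. This number depends on neither $N$ nor $\varepsilon$.

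\item \emph{The amount of common randomness.} Like \cite{ESSG}, we share a whole random codebook. For finite $\mc{Z}$, Ahlswede's elimination technique \cite{Ahlswede} reduces this to $O(\log N)$ bits; its use here was suggested in \cite{ESSG}. Draw $M$ codebooks independently. For fixed $(\mbf{m},\mbf{z})$, their failure probabilities are i.i.d.\ in $[0,1]$ with mean at most $\varepsilon$. By Hoeffding's inequality \cite{Hoeffding}, the average of such variables exceeds $2\varepsilon$ with probability at most $e^{-2M\varepsilon^2}$. There are $2^L|\mc{Z}|^N$ pairs $(\mbf{m},\mbf{z})$. So for some list of $M=O(N/\varepsilon^2)$ codebooks, a uniform choice from the list fails with probability at most $2\varepsilon$ for every pair.

\item \emph{Scope.} We have proved the theorem of \cite{ESSG}, not the stronger results of Lomnitz and Feder. Their guarantees in \cite{LF11,LF12} are conditioned on the input and output sequences and need no channel model, and the strategy of \cite{LF13} adapts the input distribution. With $P$ fixed, Theorem~\ref{theorem:main} gives the empirical capacity whenever $P$ is optimal for $\Wz$, as the uniform distribution is for modulo-additive channels. It would be interesting to know whether the result of \cite{LF13} has an equally short proof.
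\end{enumerate}

\end{document}
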